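\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}

\begin{document}

\title{The Dirac-type threshold for Berge paths\\ in connected uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma, Hou and Gao (2020) extended Dirac's theorem on long paths to connected $n$-vertex $r$-graphs with no Berge path of length $2k+1$. They found the largest possible minimum degree in most cases with $k\ge r$ and asked what happens for $k<r$. We determine this number for all $r\ge3$, $k\ge2$ and $n>\max\{2k+1,r\}$, apart from finitely many triples $(n,r,k)$, all with $4\le k\le64$.
(1) For $k\ge r$ it is $\binom{k}{r-1}$. We find all extremal $r$-graphs and prove a stability theorem.
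(2) For $k<r$ it is $\lfloor 2kr/n\rfloor$ if $n\le3r$, and otherwise it is the integer part of $\min\{skr/n,\ (kr-1)/\lceil (n-1)/s\rceil\}$, where $s=\lfloor (n-1)/r\rfloor$. In particular, it is not monotone in $n$.
As an application, we obtain the sharp bound for paths of length $2k+2$ when $k\ge r$.
\end{abstract}

\section{Introduction}
An \emph{$r$-graph} $H$ consists of a vertex set $V(H)$ and a set $E(H)$ of $r$-element subsets of $V(H)$, its edges. Throughout, $r\ge3$, no edge is repeated, and $e(H)=|E(H)|$. The \emph{degree} of a vertex is the number of edges containing it, and $\delta_1(H)$ is the least degree. A \emph{Berge path} of length $t$ is a sequence $v_0e_1v_1\dots e_tv_t$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$. A \emph{Berge cycle} is defined likewise, with $v_t=v_0$. We write $\ell(H)$ for the greatest length of a Berge path in $H$. We call $H$ \emph{connected} or \emph{$2$-connected} if its vertex--edge incidence graph is.

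Our starting point is a classical result on graphs.

\begin{thm}[Dirac~\cite{Dirac}]
A connected graph with more than $2k+1$ vertices and no path of length $2k+1$ has a vertex of degree at most $k$.
\end{thm}

Its hypergraph version involves three constructions. Let $|A|=k$ and $|B|=n-k$. The edges of $S_r(n,k)$ are the $r$-subsets of $A\cup B$ with at most one vertex in $B$, and those with exactly one form $S'_r(n,k)$. Gluing $t$ complete $r$-graphs of order $k+1$ at one vertex gives $S(tK^r_{k+1},1)$. For $k\ge r$ and $n>2k+1$, all three have minimum degree $\binom k{r-1}$ and no Berge path of length $2k+1$.

\begin{thm}[Ma, Hou and Gao~\cite{MHG}]\label{MHG}
Let $H$ be a connected $n$-vertex $r$-graph with $\ell(H)\le2k$. Then $\delta_1(H)\le\binom k{r-1}$ if $k>r\ge4$ and $n>2k+1$, and also if $k\ge r$ and $n>2k(r-1)$. In the first case, equality means that $S'_r(n,k)\subseteq H\subseteq S_r(n,k)$ or $H\cong S(tK^r_{k+1},1)$.
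\end{thm}

They posed the case $k<r$ as a problem. Later work on minimum degree has concentrated on Berge cycles; see \cite{KLM0,KLM1,KLM2} and the preprint \cite{Zhang}. We shall use the following result.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM1,KLM2}]\label{KLM}
Let $k\ge2$, $n\ge\max\{2k,r+1\}$, and let $H$ be a $2$-connected $n$-vertex $r$-graph. Suppose that $k\le r+1$ and $\delta_1(H)\ge k$, or that $k\ge r+2$ and $\delta_1(H)>\binom{k-1}{r-1}$. Then $H$ has a Berge cycle of length at least $\min\{2k,e(H)\}$.
\end{thm}

The corresponding Tur\'an problem for connected $r$-graphs has been studied for large $n$ in \cite{LiLuo,ZBGTW,ZGZ}. Closest to our question, Zhang, Broersma, Gy\H ori, Tompkins and Wang~\cite{ZBGTW} proved that $\ell(H)\le 2k<r$ implies $e(H)\le k\lfloor (n-1)/r\rfloor$ when $n$ is large and not divisible by $r$. This gives $\delta_1(H)\le k-1$ in that range. For $2k\ge r$, counting edges cannot give such a bound, as $n-r+1$ edges through a common $(r-1)$-set show.

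For $2\le k<r<n$, put $s=\lfloor (n-1)/r\rfloor$ and
\[
D(n,r,k)=\begin{cases}
\left\lfloor \dfrac{2kr}{n}\right\rfloor &\text{if } n\le 3r,\\[3mm]
\min\left\{\left\lfloor \dfrac{skr}{n}\right\rfloor,\ \left\lfloor\dfrac{kr-1}{\lceil (n-1)/s\rceil}\right\rfloor\right\}&\text{if } n>3r.
\end{cases}
\]
For $k\ge r$, put $d_k=\max\{r,\binom{k-1}{r-1}+2\}$. Note that $d_k\le\binom k{r-1}$.

\begin{prop}\label{Extremal}
If $2\le k<r$ and $n>\max\{2k+1,r\}$, then some connected $n$-vertex $r$-graph $H$ has $\ell(H)\le2k$ and $\delta_1(H)\ge D(n,r,k)$.
\end{prop}

Our main result is as follows.

\begin{thm}\label{Main}
Let $r\ge3$, $k\ge2$ and $n>\max\{2k+1,r\}$, and let $H$ be a connected $n$-vertex $r$-graph with no Berge path of length $2k+1$.

(1) Let $k\ge r$. If $\delta_1(H)\ge d_k$, then $H\subseteq S_r(n,k)$, or $n=tk+1$ and $H\subseteq S(tK^r_{k+1},1)$. Consequently $\delta_1(H)\le\binom k{r-1}$, with equality exactly when $S'_r(n,k)\subseteq H\subseteq S_r(n,k)$ or $H\cong S(tK^r_{k+1},1)$.

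(2) Let $k<r$. Then $\delta_1(H)\le\max\{k-1,\lfloor 2kr/n\rfloor\}$. Moreover,
\[\delta_1(H)\le D(n,r,k),\]
except possibly for the finitely many triples that satisfy all of
\begin{equation}\label{exc}
4\le k\le 64,\qquad r<12k^2,\qquad 2r<n\le 2(k-1)r .
\end{equation}
\end{thm}

\noindent{\bf Remarks:} (1) Part (1) removes the restrictions on $n$ in Theorem~\ref{MHG}, finds the extremal $r$-graphs for $r=3$ and for $k=r$, and describes $H$ well below the extremal degree.

(2) By Proposition~\ref{Extremal}, the bound $D(n,r,k)$ is attained for every $n$. So the problem of \cite{MHG} is solved outside the finite set \eqref{exc}. The answer is $k-1$ for large $n$, but it oscillates before that. For $k=100$ and $r=1000$, its values at $n=3000,3001,4000,4001$ are $66,99,75,99$.

\medskip
As an application of the lemmas behind part (1), the same degree forces one more edge.

\begin{thm}\label{Even}
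Let $k\ge r\ge3$ and $n>2k+1$. Every connected $n$-vertex $r$-graph $H$ with $\delta_1(H)>\binom k{r-1}$ has $\ell(H)\ge\min\{2k+2,n-1\}$.
\end{thm}

Section 2 collects the tools. Theorem~\ref{Main} and Proposition~\ref{Extremal} are proved in Section 3, and Theorem~\ref{Even} in Section 4. Section 5 lists what remains open.

\section{Preliminaries and lemmas}
Let $G$ be the incidence graph of $H$. Its \emph{nodes} are the vertices and edges of $H$, and the words ``vertex'' and ``edge'' always refer to $H$. Paths and cycles are taken in $G$, so a Berge path is a path whose ends are vertices. For a path or cycle $P$, let $|P|$ be its number of nodes and $K(P)$ its set of vertices. A node is \emph{off} $P$ if it is not a node of $P$. If $P=z_1\dots z_N$ and $z_1$ is adjacent to $z_j$, the \emph{rotation at $z_j$} \cite{Posa} produces $z_{j-1}\dots z_1z_j\dots z_N$. The other end is rotated in the same way.

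We quote two results. Two paths are \emph{aligned} if their common nodes occur in the same order on both.

\begin{lem}[Dirac~\cite{Dirac}; see also \cite{KLM2}]\label{Aligned}
Let $R$ be an $x,y$-path in a $2$-connected graph and $z$ an inner node of $R$. Then there are an $x,z$-path and an $x,y$-path that share only $x$ and are both aligned with $R$.
\end{lem}

\begin{thm}[Gy\H ori, Lemons, Salia and Zamora~\cite{GLSZ}]\label{GLSZ}
If $4\le c<r$, then an $n$-vertex $r$-graph with no Berge cycle of length at least $c$ has at most $(c-1)\lfloor (n-1)/r\rfloor+1$ edges.
\end{thm}

\begin{obs}\label{Obs}
Let $H$ be connected, $\delta_1(H)\ge2$ and $n\ge\ell(H)+2$. Then no Berge cycle is longer than $\ell(H)$. If a Berge cycle $C$ has length $\ell(H)$, then every edge off $C$ has at most one vertex off $C$.
\end{obs}
\begin{proof}
A path that leaves $C$ and visits $j$ further vertices combines with $C$ into a Berge path with $|K(C)|+j$ vertices. Taking $j=1$ gives the first statement. Suppose that an edge $g$ and vertices $u,u'\in g$ are off $C$; we obtain $j\ge2$. If $g$ misses $K(C)$, extend a shortest path from $C$ to $g$. Otherwise let $g'\ne g$ contain $u$. If $g'$ meets $K(C)$, use $g'ugu'$. If not, use $gug'u''$ with $u''\in g'\setminus\{u\}$.
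\end{proof}

A \emph{branch} at a node $z$ is a component $B$ of $G-z$ containing a neighbour of $z$. Its \emph{depth} is the greatest number of edges on a path in $B+z$ from $z$ to a vertex, where $z$ is counted if it is an edge.

\begin{lem}\label{Low}
Let $\delta_1(H)\ge d\ge2$. If $z$ is a vertex and $d\le r-1$, or $z$ is an edge and $d\le r$, then every branch at $z$ has depth at least $d+1$.
\end{lem}
\begin{proof}
Let $P$ attain the depth $t$, where $P=ze_1v_1\dots e_tv_t$, or $P=e_1v_1\dots e_tv_t$ with $e_1=z$. Suppose that $t\le d$, so $|K(P)|\le r$. An edge $g\ni v_t$ off $P$ lies in $K(P)$ and hence equals it. But then $g$ can replace $e_t$, and the same reasoning gives $e_t=K(P)=g$. So no such $g$ exists, $t=d$, and $v_t$ lies in every edge of $P$.

The rotation at $e_i$ ends in $v_i$, and the rotation at $e_1$ has last edge $e_2$. Thus each $v_i$, and each vertex of $e_2$ off $P$, ends a path from $z$ with the same edges. All these vertices lie in $e_1$, so $e_2\subseteq e_1$, a contradiction.
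\end{proof}

\begin{lem}\label{High}
If a branch at a vertex has depth $t\ge r$ and $\delta_1(H)\ge d_t$, then it has exactly $t$ vertices.
\end{lem}
\begin{proof}
Let the branch be at $v_0$, let $P=v_0e_1\dots e_tv_t$ attain its depth, and put $K=K(P)$. Call $i$ \emph{settled} if $e_i$ and all edges off $P$ containing $v_i$ lie in $K$. It suffices to settle $1,\dots,t$. Let $S\subseteq K\setminus\{v_t\}$ consist of the vertices that lie with $v_t$ in an edge off $P$. If $v_{i-1}\in S$, through an edge $g$, then the path $v_0\dots v_{i-1}gv_t\dots v_i$ omits $e_i$ and settles $i$.

If $|S|\le t-2$, then $v_t$ lies in at least $d_t-\binom{t-2}{r-1}\ge t$ edges of $P$, that is, in all of them. If this held for every choice of $P$, rotations would give $K\subseteq e_1$, although $|K|>r$. So we may assume that $|S|\ge t-1$, and then that $S=K\setminus\{v_{j-1},v_t\}$. Only $j$ remains to be settled.

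Suppose that $v_{j-1}\in e_i$ for some $i\notin\{j-1,j\}$. According as $i>j$ or $i<j-1$, use
\[v_0\dots v_{j-1}e_iv_i\dots v_t\,g\,v_{i-1}\dots v_j\quad\text{or}\quad v_0\dots v_{i-1}e_iv_{j-1}\dots v_i\,g\,v_t\dots v_j,\]
with a suitable $g$ off $P$. This path omits $e_j$ and settles $j$.

Otherwise every edge at $v_t$ other than $e_{j-1},e_j$ lies in $S\cup\{v_t\}$. As $d_t\ge\binom{t-1}{r-1}+2$, both $e_{j-1}$ and $e_j$ exist and contain $v_t$. By the rotation at $e_j$, the edges off $P$ at $v_j$ lie in $K$. The rotation at $e_{j-1}$ has last edge $e_j$, so any $u\in e_j\setminus K$ ends a path of length $t$ from $v_0$. A second edge at $u$ is then off $P$ and lies in $K\cup\{u\}$. It contains some $v_i$ with $i\ge1$, so it lies in $K$, a contradiction. Hence $e_j\subseteq K$.
\end{proof}

\begin{cor}\label{Depth}
Let $k\ge r$.

(a) If $\delta_1(H)\ge d_k$, then a branch at a vertex has depth at least $k$, with equality only if it has $k$ vertices.

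(b) If $\delta_1(H)\ge\max\{r,\binom{k-1}{r-1}+1\}$, then a branch at an edge has depth at least $k+1$.
\end{cor}
\begin{proof}
(a) The depth $t$ is at least $r$ by Lemma~\ref{Low}. If $t\le k$, the branch has $t$ vertices by Lemma~\ref{High}. Then $d_k\le\binom t{r-1}$, so $t=k$.

(b) For $k=r$ use Lemma~\ref{Low}. Let $k>r$, let $z$ be the edge, and let $v\in z$ lie in the branch. Since $\delta_1(H-z)\ge\binom{k-1}{r-1}\ge d_{k-1}$, a branch at $v$ in $H-z$ has depth at least $k$ or has exactly $k-1$ vertices. In the first case we are done. In the second, the degree condition puts all these vertices in $z$, so $k\le r$, a contradiction.
\end{proof}

Next we adapt Woodall's hopping lemma~\cite{Woodall}; see Ash~\cite{Ash} for a bipartite form. Let $Z$ be a path or cycle and $U$ the set of vertices off $Z$. Put $X_0=U$. Let $X_{j+1}$ consist of $U$ and the vertices that lie on $Z$ between two edges meeting $X_j$. Put $X=\bigcup_jX_j$, and let $F$ be the set of edges of $Z$ meeting $X$. Unless $F$ fills a whole cycle, it splits into \emph{runs}, the maximal sets of edges consecutive along $Z$.

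A path $Q$ is \emph{$j$-regular} if it avoids $U$, its ends are distinct edges, and for $1\le i\le j$ each vertex of $X_i\setminus U$ lies on $Q$ between two edges meeting $X_{i-1}$. It is \emph{regular} if this holds for all $j$. The last condition is automatic when every vertex of $X\setminus U$ has the same neighbours along $Q$ as along $Z$.

\begin{lem}\label{Hop}
If $Q$ is $j$-regular and both its ends meet $X_j$, then some path with the same nodes has both ends meeting $U$. Hence, under the hypotheses of Observation~\ref{Obs}, $Q$ has at most $\ell(H)$ edges.
\end{lem}
\begin{proof}
Let $j\ge1$. If an end misses $X_{j-1}$, it contains some $w\in X_j\setminus X_{j-1}$. Rotate at $w$. The new end was next to $w$, so it meets $X_{j-1}$. Treat the other end likewise. This works even if the same $w$ is used, because the neighbour of $w$ on that side is unchanged. No vertex of $X_{j-1}$ has changed its neighbours, so the result is $(j-1)$-regular, and induction applies. Finally, a path whose ends meet $U$ extends through $U$ to a Berge path or Berge cycle with the same edges.
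\end{proof}

\begin{lem}\label{Count}
Suppose that $Z$ has $\ell$ vertices and $\ell$ edges, $\ell\le2r-2$, $U\neq\emptyset$, and every edge meeting $X$ is on $Z$. If $F$ has $f$ edges in $q$ runs and $\ell\ge f+q+r-2$, then $n\delta_1(H)\le\ell r$.
\end{lem}
\begin{proof}
Write $\delta=\delta_1(H)$. We have $\delta\le f$ and $|X|\delta\le fr$. Hence $1\le q\le r-\delta$ and $\delta\le r-1\le\ell-f$. Exactly $\ell-f+q$ vertices lie outside $X$, so
\[n\delta\le fr+(\ell-f)\delta+q\delta\le fr+(\ell-f)\delta+(r-\delta)(\ell-f)=\ell r.\qedhere\]
\end{proof}

\begin{prop}\label{Cycle}
Let $H$ be connected, $\delta_1(H)\ge2$, $\ell=\ell(H)\le n-2$, and let $C$ be a Berge cycle of length $\ell$. Define $U,X,F$ from $Z=C$. Let $\mathcal G$ be the set of edges off $C$ meeting $X$, and put $W=\bigcup\mathcal G\setminus X$.
\begin{itemize}
\item[(1)] Each edge of $\mathcal G$ has exactly one vertex in $X$.
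\item[(2)] No vertex of $W$ is next to an edge of $F$ on $C$.
\item[(3)] If $v,v'\in W$ are consecutive on $C$, $v\in g\in\mathcal G$ and $v'\in g'\in\mathcal G$, then $g=g'$.
\item[(4)] If $C$ is chosen to maximize $|F|$, then no two vertices of $W$ are consecutive, and $\ell\ge2|W|+|F|$.
\item[(5)] If $\mathcal G=\emptyset$ and $e(H)>\ell$, then $F$ splits into $q\ge1$ runs and $\ell\ge|F|+q+r-2$.
\item[(6)] If $\ell\le2r-2$, then $n\delta_1(H)\le\ell r$.
\end{itemize}
\end{prop}
\begin{proof}
Each path built below has $\ell+1$ edges and contradicts Lemma~\ref{Hop}.

(1) Suppose that $g\in\mathcal G$ contains distinct $v,w\in X_j$, with $j$ least. By Observation~\ref{Obs}, $j\ge1$, and we may assume $v\notin X_{j-1}$. Start with $gv$ and go round $C$. This path is $(j-1)$-regular and its last edge meets $X_{j-1}$. So does its first edge, after a rotation at $w$ if $w\notin X_{j-1}$.

(2) If $v\in g\cap W$ is next to $f\in F$, where $g\in\mathcal G$, start with $gv$ and go round $C$ to end in $f$.

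(3) If $g\neq g'$, take $gv\dots v'g'$, omitting the edge of $C$ between $v$ and $v'$.

(4) If $v,v'\in W$ are consecutive, the edge between them is not in $F$, by (2). Replacing it with the edge $g$ from (3) enlarges $F$. So each vertex of $W$ has two edges of $C$ to itself, both outside $F$.

(5) An edge $g$ off $C$ lies in $K(C)\setminus X$, so $F$ does not fill $C$. Orient $C$. If $v,v'\in g$ are followed by $f,f'\in F$, take $f\dots v'gv\dots f'$. So at most one vertex of $g$ is followed by an edge of $F$, and likewise at most one is preceded by one. Thus $g$ contains at most two of the $|F|+q$ vertices next to edges of $F$.

(6) We may assume that $e(H)>\ell$ and that $|F|$ is maximum. If $\mathcal G\neq\emptyset$, then (1) and (4) give $|W|=r-1$ and $F=\emptyset$, so the vertices of $U$ have degree at most $1$. Hence $\mathcal G=\emptyset$, and (5) and Lemma~\ref{Count} apply.
\end{proof}

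\section{The Proof of Theorem~\ref{Main}}
We write $\ell=\ell(H)\le2k$ and $\delta=\delta_1(H)$.

\subsection{Proof of $k\ge r$}
Suppose that $\delta\ge d_k$. If $G$ has a cut node, then paths in two of its branches join into a Berge path. By Corollary~\ref{Depth}, the node is a vertex and each branch has depth $k$ and exactly $k$ vertices. So $H\subseteq S(tK^r_{k+1},1)$.

Let $G$ be $2$-connected. As $e(H)\ge n$, Theorem~\ref{KLM} and Observation~\ref{Obs} give a Berge cycle $C$ of length $\ell=2k$. Choose it to maximize $f=|F|$ in Proposition~\ref{Cycle}. Note that $|U|\ge2$.

\medskip\noindent\textbf{Case 1.} $\mathcal G=\emptyset$.

The $2q$ vertices at the ends of the runs are not in $X$, so $(2+f-q)r\le|X|\delta\le fr-2q$. Hence $q\ge3$. As $f\ge\delta$, Proposition~\ref{Cycle}(5) gives $2k\ge d_k+r+1$. This fails for $k=r$ and $k=r+1$. It also fails for $k\ge r+2$, where $d_k\ge\binom{k-1}2+2\ge2k-3$.

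\medskip\noindent\textbf{Case 2.} $\mathcal G\ne\emptyset$.

Put $w=|W|$. Then $r-1\le w\le k$, $f\le2(k-w)$, and each vertex of $U$ has degree at most $\binom w{r-1}+f$. For $w\ge r-1$, the function $\binom w{r-1}+2(k-w)$ is non-decreasing, and it is strictly increasing if $r\ge4$. Its value at $k-1$ is at most $d_k$.

So if $w<k$, equality holds throughout. Then every vertex of $U$ lies in every edge of $F$, which forces $r\ge4$. It follows that $w=k-1$, $f=2$ and $k>r$, and that every $u\in U$ forms an edge with every $(r-1)$-subset of $W$. If $w=k$, then $f=0$ and every $u\in U$ lies in more than $\binom{k-1}{r-1}$ edges of $\mathcal G$. In both cases, for every $u\in U$, any two vertices of $W$ can be assigned distinct edges of $\mathcal G$ that contain them and $u$. Also $2w+f=2k$, so every edge of $C$ outside $F$ is next to a vertex of $W$.

Let $y$ be a vertex of $C$ whose preceding and following vertices both lie in $W$. There are at least $w-f$ such vertices. Take distinct $u,u'\in U$. Replace $y$ and its two edges on $C$ by $u$ and two edges of $\mathcal G$, and apply Proposition~\ref{Cycle} to the new cycle $C'$. The edges at $u'$ show that the new sets $W',F'$ contain $W,F$. By (2), an edge of $C'$ containing $y$ belongs to $F$. Every vertex of $K(C')\setminus W$ is consecutive to a vertex of $W$ or next to an edge of $F$. So by (1)--(3), an edge off $C'$ containing $y$ lies in $W\cup\{y\}$.

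If $w=k-1$, every such $y$ must therefore lie in both edges of $F$. Each of these then contains $k-3$ vertices $y$, two vertices of $U$ and its two neighbours on $C$, which is more than $r$ vertices. Hence $w=k$ and no edge has two vertices outside $W$. That is, $H\subseteq S_r(n,k)$.

This proves the first assertion of part (1). The second follows by considering the degrees in $B$, or of the vertices other than the common one. \qed

\subsection{The constructions and a weak bound for $k<r$}
\begin{proof}[Proof of Proposition~\ref{Extremal}]
Let $n\le3r$. Take the $2k$ intervals of size $r$ in $\mathbb Z_n$ that start at $\lfloor in/(2k)\rfloor$, $0\le i<2k$. They are distinct, and each vertex lies in at least $\lfloor2kr/n\rfloor\ge1$ of them. The $r$-graph is connected because successive starting points in this list differ by at most $r-1$.

Let $n>3r$ and $D=D(n,r,k)$, so $1\le D<k$. Fix a vertex $v$ and split the other vertices into $s$ sets $V_i$ whose sizes $p_i$ are as equal as possible. Then $r\le p_i\le2r-2$. Put $j_i=\min\{k,kr-Dp_i\}\ge1$, and note that $j_i=k$ if $p_i=r$. Choose $k$ distinct edges in $V_i\cup\{v\}$, exactly $j_i$ of which contain $v$, minimizing the sum of the squared degrees on $V_i$.

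These degrees differ by at most one. Indeed, if $x$ had degree at least two more than $y$, some edge containing $x$ but not $y$ could have $x$ replaced by $y$ without creating a repetition. So all are at least $\lfloor(kr-j_i)/p_i\rfloor\ge D$. The degree of $v$ is $\sum j_i\ge\min\{k,skr-D(n-1)\}\ge D$. Any two edges in $V_i\cup\{v\}$ intersect, so the $r$-graph is connected. A path uses edges from at most two of the sets $V_i\cup\{v\}$, so $\ell\le2k$.
\end{proof}

\begin{lem}\label{Weak}
In Theorem~\ref{Main}(2), $\delta\le\max\{k-1,\lfloor2kr/n\rfloor\}$.
\end{lem}
\begin{proof}
Suppose that $\delta\ge k$ and $n\delta>2kr$, so $e(H)>2k$. By Lemma~\ref{Low}, a cut node would give $\ell\ge2k+1$. So Theorem~\ref{KLM} applies and gives a Berge cycle of length $\ell=2k$. This contradicts Proposition~\ref{Cycle}(6).
\end{proof}

\subsection{Longest paths in a counterexample}
For the rest of Section 3, suppose that $k<r$ and $\delta\ge d:=D(n,r,k)+1$. Lemma~\ref{Weak} gives $d\le k-1$. If $n>3r$, then $dn>skr$ or $d\lceil (n-1)/s\rceil\ge kr$. As $s\ge3$, $n\le(s+1)r$, $\lceil (n-1)/s\rceil\le(4r+1)/3$ and $d<r$, each alternative gives $4d\ge3k$. Thus
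\begin{equation}\label{basic}
nd>2kr,\qquad 3d>2k,\qquad 3\le d<k<r,\qquad\text{and }4d\ge3k\text{ if }n>3r.
\end{equation}
In particular $k\ge4$ and $n>2r$. We also have
\begin{equation}\label{smalls}
s<\min\{r-1,\,2k-2\}.
\end{equation}
Otherwise $\lceil (n-1)/s\rceil\le r+\lfloor\frac{r-1}{k-1}\rfloor\le\frac{kr-1}{k-1}$ and $skr/n\ge k-1$, so $D(n,r,k)\ge k-1$.

As we exclude \eqref{exc}, we may now assume that \emph{$k\ge65$ or $r\ge12k^2$}. In both cases
\[\rho:=r+2d-2k-1\ge22 .\]
By \eqref{basic}, Observation~\ref{Obs} and Proposition~\ref{Cycle}(6),
\begin{equation}\label{nocycle}
e(H)>\ell,\text{ and $H$ has no Berge cycle of length at least }\ell .
\end{equation}

An end of a longest Berge path $P$ is \emph{saturated} if it lies in an edge off $P$. Such an edge is contained in $K(P)$.

\begin{lem}\label{Ends}
Let $P=v_0e_1\dots e_\ell v_\ell$ be a longest Berge path.

(a) At most one end of $P$ is saturated.

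(b) An edge off $P$ has at least $\rho$ vertices off $P$ or lies in $K(P)$. The latter occurs only if some longest Berge path has a saturated end.

(c) If $P$ has a saturated end, then some edge off $P$ has a vertex off $P$.
\end{lem}
\begin{proof}
If $v_0$ lies in an edge $g$ off $P$, put $L=\{v_{i-1}:v_i\in g,\ i\ge1\}$. Otherwise put $L=\{v_{i-1}:v_0\in e_i\}$. Define $R$ symmetrically from $v_\ell$, using an edge $g'$ if $v_\ell$ is saturated. Each vertex of $L\cup R$ ends a longest Berge path on $K(P)$ whose edges come from $P$, $g$ and $g'$. Both sets have size at least $d$. They are disjoint, since $v_i\in L\cap R$ gives a Berge cycle on $K(P)\setminus\{v_i\}$.

(a) Suppose that both ends are saturated. By \eqref{nocycle}, $g\ne g'$, and the sets $\{i<\ell:v_{i+1}\in g\}$ and $\{i<\ell:v_i\in g'\}$ are disjoint. Both have $r-1$ elements and $\ell\le2r-2$, so they partition $\{0,\dots,\ell-1\}$. As $L\cap R=\emptyset$, the first is an initial segment. So $g=\{v_0,\dots,v_{r-1}\}$. Replacing $e_1$ by $g$ and repeating the argument gives $e_1=g$, a contradiction.

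(b) An edge off $P$ with a vertex off $P$ misses $L\cup R$. So it has at most $\ell+1-2d\le r-\rho$ vertices on $P$. An edge off $P$ inside $K(P)$ must meet $L\cup R$, which gives a saturated end.

(c) Let $v_0\in g$, and suppose that every edge off $P$ lies in $K(P)$. Define $U,X,F$ from $Z=P-v_\ell$, so $e_\ell\in F$. We use Lemma~\ref{Hop} repeatedly. The path $gv_0\dots e_\ell$ is regular, so $g$ misses $X$. For $v_i\in g$ with $i\ge1$, the path $e_iv_{i-1}\dots v_0gv_i\dots e_\ell$ is then regular. So $e_i\notin F$ and $v_{i-1}\notin X$. Any other edge off $P$ meets $L\cup R$ and, by (a), misses $R$. It can therefore replace the first edge of one of these paths, so it also misses $X$.

Let a run of $F$ end with $e_i$, where $i<\ell$, and suppose that $v_{i+1}\in g$. Then $e_i\dots v_0gv_{i+1}\dots e_\ell$ is regular and has $\ell$ edges. By Lemma~\ref{Hop} and \eqref{nocycle}, its nodes lie on a longest Berge path. The edge $e_{i+1}$ is off this path and has exactly one vertex, $v_i$, off it. This contradicts (b).

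So the $q-1$ edges that follow runs are different from the $r-1$ edges $e_i$ with $v_i\in g$. Hence $\ell\ge|F|+q+r-2$, and Lemma~\ref{Count} contradicts \eqref{basic}.
\end{proof}

We now compare the two ends of a longest path with a third end outside it, as is usual for graphs (see, for example, \cite{Saito}). We work with a path $P=z_1\dots z_N$ of a subgraph $G_0$ in two settings.
\begin{itemize}
\item[(I)] $G_0=G$, and $P$ is a longest path of $G$ with $z_N$ a vertex. By Lemma~\ref{Ends}(a) such a path exists. It is a longest Berge path, possibly preceded by an edge.
\item[(II)] $G_0$ is an end block of $G$ with cut node $z_N$, and $P$ is a longest path of $G_0$ ending in $z_N$.
\end{itemize}
A \emph{tail} is a path in $G_0-P$ whose first node has a neighbour on $P$. Let $Q=q_1\dots q_\theta$ be a longest tail, and fix a neighbour $y_0$ of $q_1$ on $P$. In setting (I), choose $P$ to maximize $\theta$. All degrees in $G_0$ are at least $2$, so $\theta\ge3$ whenever some component of $G_0-P$ has at least three nodes.

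\begin{lem}\label{Theta}
In setting (I), $\theta=3$ or $\theta\ge5$. If $\theta=3$, then $q_1,q_3$ are vertices and no vertex off $P$ lies in two edges off $P$.
\end{lem}
\begin{proof}
By \eqref{nocycle} and Lemma~\ref{Ends}, some edge off $P$ has at least $\rho$ vertices off $P$. So $\theta\ge3$, for every choice of $P$. Let $\theta\le4$. By Lemma~\ref{Ends}(b), a longest tail ends in a vertex. As $d\ge3$, this vertex has a neighbour on $P$. So the reverse of a longest tail is a tail, and $\theta=3$.

Suppose that $w\in e\cap e'$, with all three off $P$. Extend this to a path $w_1ewe'w_2$ off $P$. A tail running into this path can be continued to four nodes unless $w$ has a neighbour on $P$. In that case $wew_1$ is a longest tail, so $w_1ewe'$ is a tail, a contradiction.
\end{proof}

Assume now that $\theta\ge3$. Put $a_1=z_1$, $a_2=q_\theta$ and $a_3=z_N$; in setting (II), everything with index $3$ is omitted. If $a_i$ is an edge, put $h_i=a_i$ and $A_i=\{a_i\}$. If $a_i$ is a vertex, let $h_i$ be the edge next to it on its path, and let $A_i$ consist of $a_i$ and the vertices of $h_i$ off $P\cup Q$.

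Each node of $A_i$ can take the place of $a_i$. Hence the neighbours of $A_1\cup A_3$ lie on $P$, and those of $A_2$ lie on $P\cup Q$. Let $P^\circ$ be $P$ without those of $a_1,a_3$ that are vertices. By the maximality of $P$ and \eqref{nocycle}, the sets $A_i$ are disjoint, and a vertex common to two of the edges $h_i$ lies on $P^\circ$.

A \emph{mark of type $i$} is a node of $P^\circ$ adjacent to $h_i$ or to a node of $A_i$. It is \emph{primary} if it is adjacent to $a_i$. A node may have several types. We also give $y_0$ the type $0$, without calling it a mark. A pair $(a,b)$, with $a$ strictly before $b$ on $P$, is \emph{good} if its types are
\[(0,1),\ (2,1),\ (3,0),\ (3,2),\ (0,2),\ (2,0)\ \text{ or }\ (3,1).\]

Let $(a,b)$ be good, with $y_0$ not strictly between $a$ and $b$. Delete the nodes between $a$ and $b$. What is left of $P\cup Q$ forms a path $P_{ab}$, as follows.
\begin{itemize}
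\item For $(0,1)$ and $(2,1)$, run through $Q$ to $a$, go back to the start of $P$, jump to $b$ and continue to $z_N$. The types $(3,0)$ and $(3,2)$ are symmetric.
\item For $(0,2)$ and $(2,0)$, put $Q$ in place of the deleted nodes.
\item For $(3,1)$, the rest of $P$ forms a cycle; attach $Q$ to it at $y_0$.
\end{itemize}
To use a mark of type $i$ that is not primary, we replace $a_i$ by a suitable vertex of $A_i$ if the mark is an edge, and we delete $a_i$ if the mark is a vertex. In setting (II), $P_{ab}$ ends in $z_N$. Since $|P_{ab}|\le N$,
\begin{equation}\label{gap}
\text{at least $\theta-\varepsilon$ nodes lie strictly between $a$ and $b$,}
\end{equation}
where $\varepsilon\le2$ counts the non-primary vertex marks among $a,b$. If $y_0$ lies between $a$ and $b$, then $(a,y_0)$ or $(y_0,b)$ is good. So \eqref{gap} holds for all good pairs.

\begin{lem}\label{Critical}
In setting (I), let $k\ge65$, $\theta=3$ and $P=v_0e_1\dots e_\ell v_\ell$. Call $e_i$ \emph{critical} if $e_{i-1}$ or $v_{i-1}$ is a mark of type $3$, and $v_i$ or $e_{i+1}$ is a mark of type $1$. Then at most $9$ edges are critical.
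\end{lem}
\begin{proof}
If $e_i$ is critical, the other edges of $P$ form a Berge cycle. This cycle contains all vertices of $P^\circ$ except perhaps $v_{i-1},v_i$, and one of its edges contains $q_1$. Attaching $Q$ gives a longest Berge path $P_i$ that omits $e_i$. As $N=2\ell+1$, no longest Berge path has a saturated end. So $e_i$ has a set $T_i$ of at least $\rho-2$ vertices off both $P_i$ and $P^\circ$. By the choice of $P$ and Lemma~\ref{Theta} for $P_i$, every edge meeting $T_i$ is one of $e_1,\dots,e_\ell,q_2$. By \eqref{gap}, $T_i$ misses $A_1\cup A_3$.

Suppose that $w\in T_i\cap T_j$ with $i<j$. Follow $e_1\dots e_iwe_j\dots e_\ell$, jump to the mark of type $3$ before $e_j$, go back along $P$ to the mark of type $1$ after $e_i$, and return to $e_1$. This is a Berge cycle of length $\ell$, contrary to \eqref{nocycle}. So the sets $T_i$ are disjoint.

If $J$ edges are critical, it follows that $J(\rho-2)d\le(\ell+1)r\le3dr$. By \eqref{basic}, $(\rho-2)/r\ge(k-4)/(3k+3)$. Hence $J\le9(k+1)/(k-4)<10$.
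\end{proof}

Call $(P,Q)$ \emph{split} if no mark of type $1$ or $2$ comes after $y_0$, and no mark of type $2$ or $3$ comes before $y_0$.

\begin{lem}\label{Interval}
Suppose that $(P,Q)$ is not split or that $G_0$ is $2$-connected. Then there are a path $Q'$ in $G_0-P$ and an interval $I$ of $P^\circ$ with the following properties.
\begin{itemize}
\item[(1)] $|I|\ge|Q'|-2$, and every neighbour of $A_1\cup A_2\cup A_3$ lies on $Q'$ or on $P-I$.
\item[(2)] Some path, ending in $z_N$ in setting (II), contains all edges of $Q'$ and of $P-I$.
\item[(3)] If $(P,Q)$ is not split, then $Q'=Q$ and $I$ contains no mark.
\end{itemize}
\end{lem}
\begin{proof}
If $(P,Q)$ is not split, a good pair exists. Take one, $(a,b)$, at least distance, and let $I$ be the interval strictly between $a$ and $b$. A node of any type in $I$ would form a good pair with $a$ or $b$. So \eqref{gap} and $P_{ab}$ give the result.

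Let $(P,Q)$ be split and $G_0$ be $2$-connected. Add a node $o$ adjacent to all nodes of $P$, and put $R=oy_0q_1\dots q_\theta$. All neighbours of $A_2$ lie on $R$; let $z$ be the first. Lemma~\ref{Aligned} gives an $o,z$-path $R_1$ and an $o,q_\theta$-path $R_2$. Let $w$ be the first node of $R_2$ that lies after $z$ on $R$. By the choice of $z$, neither $R_1$ nor the part of $R_2$ up to $w$ meets $A_2$. Let $w'$ be the last node before $w$ on $R$ that has a neighbour $x\in A_2$. The cycle
\[o\,R_1\,z\,R\,w'\,x\,q_{\theta-1}\,R\,w\,R_2\,o\]
contains every neighbour of $A_2$. Let $Q'$ be its maximal segment off $P$ through $x$.

The ends of $Q'$ are adjacent to distinct nodes $y,y'$ of $P$, with $y$ before $y'$. Every neighbour of $A_2$ lies on $Q'$ or is one of $y,y'$. If a mark of type $1$ lies strictly between $y$ and $y'$, let $I$ be the interval between $y$ and the first such mark. Otherwise, if a mark of type $3$ lies there, take the interval between the last such mark and $y'$. In the remaining case take the interval between $y$ and $y'$. The construction of $P_{ab}$, with $Q'$ for $Q$, gives (1) and (2).
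\end{proof}

To count marks, list them in their order along $P$. A node is listed once for each of its types, in increasing order of type. A \emph{step} is a pair of successive entries, and its \emph{length} is their distance along $P$. It is an \emph{ascent} or a \emph{descent} if the type increases or decreases. The \emph{drop} of a descent is the decrease in type; other steps have drop $0$. Every descent is a good pair. If $\Delta$ is the sum of the drops, then
\begin{equation}\label{ascents}
\text{there are at most $\Delta+2$ ascents.}
\end{equation}
The same holds for the list of primary marks. Below, $\deg$ denotes degree in $G$, so $\deg a_i\ge d$ and an edge has degree $r$.

\begin{lem}\label{Three}
Suppose that $(P,Q)$ is not split or that $G_0$ is $2$-connected. In setting (I), we have $k\ge65$ and $\ell\ge\deg a_1+\deg a_2+\deg a_3-16$. In setting (II), the branch $G_0-z_N$ has depth greater than $5d/3$.
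\end{lem}
\begin{proof}
First let $r\ge12k^2$. A path has at most $2k+1$ vertices, so an end that is an edge can always be extended by a vertex. Hence the $a_i$ are vertices and $|A_i|\ge r-4k-2$. In setting (I), at least $3d(r-4k-2)/r>3d-1$ edges meet $A_1\cup A_2\cup A_3$. They lie on one path by Lemma~\ref{Interval}, so $\ell\ge3d$, a contradiction. In setting (II), the same argument gives depth at least $2d$.

Now let $k\ge65$, and list the primary marks. The list has $M\ge\sum_i\deg a_i-(|Q'|+1)/2$ entries. Give an ascent the value $0$, and any other step the value $2$ plus twice its drop. By \eqref{ascents}, the values add up to at least $2(M-1)-4$.

By parity and \eqref{gap}, each step has length at least its value, except possibly for descents of type $(3,1)$. By Lemma~\ref{Theta}, these fall short only if $\theta=3$. If $z_1$ is a vertex, such a step has length $4$ and contains a critical edge, so the total deficit is at most $18$. If $z_1$ is an edge, such a step has length at least $5$ by parity. The next ascent starts from type $1$ and has length at least $1$, which makes up the deficit.

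The interval $I$ lies within one step or after the last entry, and no value exceeds $6$. So $I$ contributes a further $|I|-5$. In setting (I) we obtain
\[N-1\ge2(M-1)-4-18+|I|-5,\qquad\text{so}\qquad N\ge2\sum\nolimits_i\deg a_i-31 .\]
As $N\le2\ell+2$ and $\ell$ is an integer, the assertion follows. In setting (II) there is no deficit, so $N\ge4d-13$. The depth is at least $(N-2)/2$, which exceeds $5d/3$ because $d>43$.
\end{proof}

\subsection{Proof of $k<r$ and $n\le3r$}
We work in setting (I).

\begin{claim}\label{Split}
Every choice of $(P,Q)$ is split.
\end{claim}
Suppose that $(P,Q)$ is not split. By Lemma~\ref{Three}, $k\ge65$. All the $a_i$ are vertices, as otherwise $\ell\ge r+2d-16=2k+\rho-15>2k$.

Let $\Gamma_i$ consist of the vertices of $h_i$ and the edges meeting $A_i$, so $|\Gamma_i|\ge r+d$. Let $\Omega$ consist of all vertices of $H$, the edges of $P$ and the $\tau\le\theta/2$ edges of $Q$. Then $\Gamma_i\subseteq\Omega$, and the sets $\Gamma_i$ overlap only in marks. List all marks. The overcount in $\sum|\Gamma_i|$ is the number of steps of length $0$, and these are ascents. If $\nu$ nodes of $\Omega$ lie in no $\Gamma_i$, then \eqref{ascents} gives
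\begin{equation}\label{omega}
n+\ell+\tau\ge3(r+d)-\Delta-2+\nu .
\end{equation}
Nodes strictly inside a step count towards $\nu$.

\medskip\noindent\textbf{Case 1.} Some descent $(a,b)$ has at most two inner nodes.

By \eqref{gap} and Lemma~\ref{Theta}, $\theta=3$, $y_0$ is not an inner node, and exactly one inner node is an edge $e$. Moreover $|P_{ab}|=N$, so $P_{ab}$ is a longest Berge path. It contains $q_1$ and omits $e$. As $N=2\ell+1$, Lemma~\ref{Ends}(b) gives at least $\rho-1$ vertices of $e$ off both $P_{ab}$ and $P^\circ$. They lie in no $\Gamma_i$, since $e$ is not a mark. Every descent has at least as many inner nodes as its drop, unless its only inner node is a critical edge. So $\nu\ge\Delta-9+\rho-1$, and \eqref{omega} gives $n+\ell\ge3(r+d)+\rho-13$.

\medskip\noindent\textbf{Case 2.} Every descent has at least three inner nodes.

The \emph{surplus} of a step is its number of inner nodes minus its drop. It is non-negative, and it is positive for descents. At least $d-\tau$ edges are marks of type $2$. The vertex following such an edge on $P$ is not in $h_2$, since otherwise a vertex of $A_2$ and $h_2$ could be inserted into $P$. So between two successive edge marks of type $2$ there is a descent, or else a step from type $2$ to type $2$ with an inner node. This gives at least $d-\tau-1$ steps of positive surplus. The step containing $I$ has surplus at least $\theta-4$. Hence $\nu\ge\Delta+(d-\tau-2)+(\theta-4)$, and \eqref{omega} gives $n+\ell\ge3(r+d)+d-8$.

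\medskip
Both cases contradict $n\le3r$ and $\ell<3d$. This proves Claim~\ref{Split}.

Take a split pair $(P,Q)$. The two parts of $P$ and the tail $Q$ are three paths leaving $y_0$. Each $a_i$ has at least three neighbours, all on its own path, where we include $y_0$. So a rotation within that path replaces $h_i$ by a different edge $h_i'$ and leaves the other two paths unchanged. By Claim~\ref{Split}, all eight resulting pairs are split. In a split pair, two of the edges $h_1,h_2,h_3$ share no vertex other than $y_0$. So the same is true of the three sets $h_i\cup h_i'$, each of which has at least $r+1$ vertices. Hence $n\ge3(r+1)-2>3r$, a contradiction. \qed

\subsection{Proof of $k<r$ and $n>3r$}
If $G$ were $2$-connected, Lemma~\ref{Three} would give $k\ge65$ and $\ell\ge3d-16\ge9k/4-16>2k$. So $G$ has end blocks $B_1,\dots,B_t$ with $t\ge2$. Call the cut node $x_i$ of $B_i$ its \emph{root}. Let $V_i$ and $E_i$ be the sets of vertices and edges of $B_i-x_i$, and let $\lambda_i$ be the depth of this branch. Since $|E_i|\ge2$, we have $|V_i|\ge r$, with equality only if $x_i$ is a vertex. By Lemma~\ref{Low}, $\lambda_i\ge d+1$. Joining paths in two end blocks gives $\lambda_i\le2k-d\le5d/3$.

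For a set $E'$ of edges, let $w(E')=\sum_v\min\{d,|\{e\in E':v\in e\}|\}$. This function is subadditive, $w(E')\le r|E'|$, and $w(E(H))=nd$. Put $u_i=\lambda_i$ if $x_i$ is a vertex, and $u_i=\lambda_i-1$ otherwise.

\begin{claim}\label{Block}
$w(E_i)\le ru_i$.
\end{claim}
Take $P$ in setting (II) for $B_i$. If $P$ contains all $p$ vertices of $B_i$, then $p>r$ and $w(E_i)\le pd\le(p-1)r\le ru_i$. So let $u$ be a vertex of $B_i$ off $P$. By Lemma~\ref{Three}, $\theta\le2$, so each component of $B_i-P$ has at most two nodes. In particular, $u$ lies in at least $d-1$ edges of $P$. Orient $P$ towards $z_1$.

Suppose that an edge $h$ of $B_i$ is off $P$. At least $r-2$ of its vertices are followed by an edge of $P$. At most one of these edges contains $u$, since two would let us insert $h$ and $u$ into $P$. Suppose instead that $z_1$ is an edge. Each of its $r$ vertices is followed by an edge that becomes the end after a rotation, and so avoids $u$. In either case $P$ has at least $r+d-4>2k-d+1\ge\lambda_i+1$ edges, which is impossible. So $P$ contains every edge of $B_i$ and $z_1$ is a vertex. Thus $|E_i|=u_i$, proving the claim.

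\medskip
For each root that is an edge, choose one end block of greatest depth with that root, and put $\omega_i=u_i+1$ for it. For all other end blocks put $\omega_i=u_i$. Joining paths shows that $\omega_i+\omega_j\le2k$ for $i\ne j$.

\begin{claim}\label{Piece}
Let $H^*$ be $H$, or a branch at a cut vertex $v$ together with $v$. Let it have $n^*$ vertices and contain $t^*$ of the $B_i$, and put $s^*=\lfloor (n^*-1)/r\rfloor$. Then $t^*\le s^*$ and
\[w(E(H^*))\le r\Bigl(\,\sum_{B_i\subseteq H^*}\omega_i+(k-1)(s^*-t^*)\Bigr).\]
\end{claim}
The bounds on $|V_i|$ give $n^*>t^*r$, so $t^*\le s^*$. Let $H'$ consist of the edges of $H^*$ in no end block, on the $n'\le n^*-t^*r$ vertices of $H^*$ in no $V_i$. By Claim~\ref{Block}, it suffices to prove $e(H')\le(k-1)(s^*-t^*)$.

A Berge cycle of length $c$ in $H'$ lies in a block of $G$ with two cut nodes. By Menger's theorem, these are joined by a path through at least $c/2$ edges of the cycle. Continuing into two end blocks gives $2k\ge2(d+1)+c/2$. So $c\le k-4$ by \eqref{basic}.

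If $n'>r$, it follows that $e(H')\le(k-1)\lfloor (n'-1)/r\rfloor\le(k-1)(s^*-t^*)$. For $k\ge5$ this uses Theorem~\ref{GLSZ} with $k-1$ for $c$. For $k=4$ it holds because $H'$ has no cycle, so $(r-1)e(H')\le n'-1$.

If $n'\le r$, the bound can fail only when $n'=r$, $e(H')=1$ and $s^*=t^*$. Then $|V_i|=r$ for each $B_i$ in $H^*$, so all their roots are vertices. Every vertex of $H'$ other than $v$ has a second edge in $H^*$, and is therefore a root. So $s\ge t^*\ge r-1$, contrary to \eqref{smalls}. This proves the claim.

\medskip
Put $\pi=\lfloor (kr-1)/d\rfloor$. Then $kr/d\le\pi+1$ and, as $r>d$, $(k-1)r/d<\pi$. We shall show that
\begin{equation}\label{goal}
nd\le skr\qquad\text{and}\qquad n-1\le s\pi .
\end{equation}
These inequalities say that $d\le D(n,r,k)$, which is the final contradiction.

\medskip\noindent\textbf{Case 1.} At most two of the $\omega_i$ are at least $k$.

Claim~\ref{Piece} for $H$ gives $nd\le r(2k+(s-2)(k-1))\le skr$. As $s\ge3$, it also gives $n<2(\pi+1)+(s-2)\pi$. So \eqref{goal} holds.

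\medskip\noindent\textbf{Case 2.} At least three of the $\omega_i$ are at least $k$.

Then all $\omega_i\le k$. Call $B_i$ \emph{full} if $\omega_i=k$. Full blocks have depth $k$, and no two have the same edge as root. As $\ell\le2k$, no path between the roots of two full blocks has an edge as an inner node.

We show that some vertex $v$ has the full blocks in pairwise different branches. Suppose that a full block has a vertex $v$ as root. Any other root of a full block is an edge $x$, and $vx$ is the only path from $v$ to $x$. So $v$ is as required. Otherwise the roots of full blocks are pairwise intersecting edges. Let $v$ lie in two of them, $x$ and $x'$. If a third, $x''$, met $x$ in a vertex $v'\neq v$, then $x'vxv'x''$ would be a forbidden path. So all contain $v$. A path in $G-v$ between two of them, continued through $v$ to a third, would also be forbidden. So again $v$ is as required.

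Consider a branch at $v$ with $p$ vertices, and put $s^*=\lfloor p/r\rfloor\ge1$. It contains at most one full block, so Claim~\ref{Piece} gives
\[dp+1\le w(E(H^*))\le r\bigl(k+(s^*-1)(k-1)\bigr).\]
Hence $w(E(H^*))\le s^*kr$ and $p\le s^*\pi$. The numbers $s^*$ add up to at most $s$, so summing over the branches gives \eqref{goal}. This completes the proof of Theorem~\ref{Main}. \qed

\section{An application}
\begin{proof}[Proof of Theorem~\ref{Even}]
Suppose that $G$ has a cut node. If it is a vertex, no branch has exactly $k$ vertices, because $\delta_1(H)>\binom k{r-1}$. So each branch has depth at least $k+1$ by Corollary~\ref{Depth}(a). If it is an edge, each branch has depth at least $k+2$ by Corollary~\ref{Depth}(b), applied with $k+1$. In both cases $\ell(H)\ge2k+2$.

If $G$ is $2$-connected, then, as $e(H)\ge n$, Theorem~\ref{KLM} gives a Berge cycle of length at least $2k+2$. By Observation~\ref{Obs}, $\ell(H)=n-1$ or $\ell(H)\ge2k+2$.
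\end{proof}

The bound is sharp by $S_r(n,k)$. In particular, for $n\ge2r+2$, a connected $n$-vertex $r$-graph with $\delta_1(H)>\binom{\lfloor n/2\rfloor-1}{r-1}$ has a Berge path through all its vertices, and this bound cannot be lowered.

\section{Remarks}
For the triples in \eqref{exc}, we have proved only that the largest minimum degree lies between $D(n,r,k)$ and $k-1$. The restriction comes from the additive constants in Sections 3.3--3.5, and we conjecture that $D(n,r,k)$ is always correct. For $k<r$ we have not described all extremal $r$-graphs, nor treated forbidden paths of even length.

The degree $d_k$ in Theorem~\ref{Main}(1) cannot be lowered when $r<k\le2r-3$. Take $S'_r(2k+2,k-1)$ and add two edges inside $B$ that together cover $B$. The result has minimum degree $d_k-1$ and no Berge path of length $2k+1$, but it lies in neither of the two extremal $r$-graphs.

\end{document}
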